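\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,booktabs,setspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\sbar}{\overline\sigma}
\newcommand{\bbar}{\overline\beta}

\title{\textbf{A Short Proof of Asymmetric Monetary Non-neutrality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{veetil2026a} shows that in a production network with flexible prices
and delivery lags, a small monetary contraction initially lowers GDP by more
than an equal expansion raises it, and that the difference exceeds the
deadweight losses of the two shocks combined. This paper gives a short,
self-contained proof of that theorem, with the original constants. No input
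bundle earns a profit at stationary prices. This inequality places the GDP
response below an explicit rational function of the shock, and the two are
tangent at zero. The proof therefore needs no stability theorem, no
implicit-function theorem and no expansion of the production function, and it
covers every smooth technology. The same bound gives a one-sided version of
the asymmetry for shocks of up to half the money stock, under an explicit
condition that involves neither the number of firms nor the substitutability
of inputs.
\end{abstract}

\setstretch{1.15}

\section{Introduction}

Why should withdrawing money move output by more than injecting it, when
prices fall as freely as they rise? The main theorem of \citet{veetil2026a},
Theorem~3 of that paper, answers this question for an economy in which firms
pay for inputs with cash and wait for delivery. New money reaches retailers
more than in proportion to their balances. They win a larger share of the
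inputs on sale, and GDP rises when those inputs arrive. A withdrawal works in
reverse, and it works more strongly, because the same transfer counts for more
in a smaller stock of money.

The original proof reaches this conclusion through a general theory of the
transition. It draws on the convergence of the economy after the shock, on the
analyticity of an implicitly defined transition map, on a second-order
expansion of a nested CES technology, and on a decomposition of the deadweight
loss. In all it rests on two propositions and eight lemmas, not counting the
existence of equilibrium. That theory has other uses in the original paper. We
show that the asymmetry can be proved without it.

Think of a caf\'e that breaks even at the prices that prevailed before the
shock, and that could not do better with any other mix of inputs. Give it an
extra dollar's worth of coffee and milk, valued at those prices. It cannot
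make more than an extra dollar's worth of drinks, or it would have been
leaving a profit on the table. We know this without knowing its recipes. The
value of the inputs that retailers win thus puts a ceiling on the rise in GDP.
Up to the date of the first deliveries this ceiling can be written down
exactly, for those deliveries were bought out of outputs fixed before the
shock. And when there is no shock, GDP touches the ceiling. Two smooth curves
that touch without crossing have the same slope, so the first-order response
of GDP can be read off the ceiling.

The same reasoning handles the deadweight loss. That loss is nonnegative, and
it vanishes when there is no shock. GDP with the loss added back therefore has
the same slope as GDP itself. The two parts of the theorem become one Taylor
expansion in one variable, applied to two functions. And since the ceiling is
valid far from the stationary equilibrium, it also says something about large
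shocks.

\subsection{Related literature}

The model and the theorem are due to \citet{veetil2026a}, whose proof is the
only earlier one we know of. We keep its outline, which is to measure the shock
against the post-shock money stock, bound the slope of the response, and
compare the slope with the curvature. The normalization of the shock, the
accounting identity for goods in transit and the arithmetic of the slope bound
come from its Lemmas~B.19, B.20 and~B.17, and we prove them again here. Other
ingredients appear in that paper outside the proof of the theorem: the
no-profit inequality in the proof of Lemma~B.3, consumption before production
losses in Lemma~B.22, and the exact impact orders in the proof of Lemma~B.23.
Our contribution is to combine them into a tangent upper bound on GDP, and to
show that this bound can take the place of the general theory.

The adjustment process descends from \citet{gualdi2016}. Its implications for
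prices are studied by \citet{mandel2019}, \citet{mandel2021} and
\citet{veetil2026b}. Each of its markets divides the available output in
proportion to money bids, as do the trading posts of \citet{shapley1977}.
Finding a derivative from a touching function is the classical proof of the
envelope theorem \citep{silberberg1974,benveniste1979}. That first-order
effects at an efficient allocation depend only on values at initial prices is
the principle behind \citet{hulten1978}, and \citet{baqaee2019} study the
asymmetries that arise at second order. No result of these papers is used in
our proofs.

\subsection{Organization of the paper}

Section~\ref{sec:model} sets out the economy and the assumptions.
Section~\ref{sec:results} states the theorem and the result on large shocks,
and Section~\ref{sec:conclusion} offers closing remarks. The proofs are in
Appendix~\ref{app:proofs}. Appendix~\ref{app:map} matches our hypotheses to
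the original ones and compares the two proofs.

\section{The Model}
\label{sec:model}

We describe the economy of \citet{veetil2026a}, retaining only the
restrictions that our proof uses.

\subsection{Economic environment}

Each firm $i$ in the finite set $N$ buys from a nonempty set
$\mathcal S_i\subseteq N$ of suppliers. The quantity $x_{ji,t}$ that it orders
from $j$ at date $t$ becomes usable after the integer lead time $k_{ji}$. We
write $k:=\min k_{ji}$ and suppose throughout, as the original theorem does,
that $k\ge1$. A sum over $j,i$ runs over the pairs with $j\in\mathcal S_i$.
Labor stays at its stationary level $l_i^*$, so output is a function of dated
inputs alone,
\begin{equation}
q_{i,t}=\Phi_i\bigl((x_{ji,t-k_{ji}})_{j\in\mathcal S_i}\bigr).
\label{eq:output}
\end{equation}
In the original model $\Phi_i$ is a positive multiple of the power $1-\beta_i$
of a nested CES aggregate. We ask only that it be positive and twice
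continuously differentiable on positive bundles.

A household supplies one unit of labor and spends the fraction
$\gamma_i\ge0$ of its wage on good $i$, where $\sum_i\gamma_i=1$. The firms in
$\R:=\{i:\gamma_i>0\}$ are the retailers.

\subsection{The stationary competitive equilibrium}

Before date $0$ the economy is at a stationary competitive equilibrium with
sales $m_i^*>0$.\footnote{The hypotheses of the theorem are statements about
this equilibrium, which we take as given. We do not use its uniqueness.}
Choose the units of money and of goods so that the stationary wage and all
stationary prices equal one. Firm $i$ pays the fraction
$\beta_i\in(0,\bbar]$ of its sales in wages, where $\bbar<1$. It divides the
rest among its suppliers in positive shares $a_{ji}$ that sum to one. Put
$a_{ji}=0$ for $j\notin\mathcal S_i$ and $\mathbf A:=(a_{ji})$. Then
\begin{equation}
q_i^*=m_i^*,\qquad l_i^*=\beta_im_i^*,\qquad
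x_{ji}^*=(1-\beta_i)a_{ji}m_i^*,\qquad
m_j^*=\gamma_j+\sum_ix_{ji}^*.
\label{eq:stationary}
\end{equation}
Price equals minimum unit cost, so no bundle yields revenue above its cost.
That is, $\Phi_i(\mathbf x)\le l_i^*+\sum_jx_j$, with equality at the
stationary bundle. Subtracting the equality gives the \emph{no-profit
inequality}
\begin{equation}
\Phi_i(\mathbf x)-m_i^*\;\le\;\sum_{j\in\mathcal S_i}(x_j-x_{ji}^*)
\qquad\text{for every positive bundle }\mathbf x.
\label{eq:noprofit}
\end{equation}

\subsection{Monetary shock}

Firms carry their sales into the next period as money balances. At date $0$
the money stock $\overline M:=\sum_im_i^*$ changes by $\pi\overline M$, and
firm $i$ bears the share $\zeta_i:=(m_i^*)^\theta/\sum_j(m_j^*)^\theta$ of the
change, where $\theta\in(0,1)$. Thus
\[
\mathbf m_0=(1+\pi)\mathbf m^*+\pi\mathbf h,
\qquad \mathbf h:=\overline M\boldsymbol\zeta-\mathbf m^*,
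\]
and the entries of $\mathbf h$ sum to zero. The number $1-\theta$ is called
the slack. With $\|\mathbf v\|_m:=\max_i|v_i|/m_i^*$, the incidence range
$C_\zeta$ is defined by $\|\mathbf h\|_m=C_\zeta(1-\theta)$.

\subsection{Decentralized adjustment after a monetary shock}

The wage is indexed to the money stock, so $w=1+\pi$ from date $0$ on. A firm
pays its workers and bids the rest of its balance for inputs in the stationary
shares, and prices clear markets. For $t\ge0$, balances, prices, orders and
consumption obey
\begin{equation}
\begin{aligned}
m_{j,t+1}&=\gamma_jw+\sum_ia_{ji}(m_{i,t}-wl_i^*),
&\qquad p_{j,t}&=m_{j,t+1}/q_{j,t},\\
x_{ji,t}&=a_{ji}(m_{i,t}-wl_i^*)/p_{j,t},
&\qquad c_{j,t}&=\gamma_jw/p_{j,t}.
\end{aligned}
\label{eq:dynamics}
\end{equation}
Orders placed before date $0$ are the stationary ones.

\begin{assumption}[Redistribution of balances]
\label{as:mixing}
There are $C_\lambda\ge1$ and $\lambda\in[0,1)$ such that
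$\|\mathbf A^t\mathbf v\|_m\le C_\lambda\lambda^t\|\mathbf v\|_m$ for all
$t\ge0$ and all $\mathbf v$ whose entries sum to zero.
\end{assumption}

Fix any constants $C_S\ge C_\lambda C_\zeta$ and $\kappa\in[\lambda,1)$. The
constants of the same names in \citet{veetil2026a} are one such pair.
Assumption~\ref{as:mixing} enters only through its immediate consequence
\begin{equation}
\|\mathbf A^t\mathbf h\|_m\le C_S\kappa^t(1-\theta),\qquad 0\le t\le k.
\label{eq:decay}
\end{equation}

\subsection{Supply-chain structure}

Let $r_i:=\gamma_i/m_i^*\le1$ be the fraction of the stationary output of firm
$i$ that is consumed. Define
\begin{equation}
\sigma_{i,t}:=\frac{(\mathbf A^t\mathbf h)_i}{(1-\beta_i)m_i^*},
\qquad
\sbar_{j,t}:=\sum_i\frac{x_{ji}^*}{m_j^*}\,\sigma_{i,t},
\label{eq:sigma}
\end{equation}
and omit the date when $t=0$. The number $\sigma_i$ measures how heavily the
shock falls on the input budget of firm $i$, and $\sbar_j$ how heavily it
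falls on the buyers of good $j$ as a group. Let
\[
\LL:=\{(j,i):i\in\R,\ j\in\mathcal S_i,\ k_{ji}=k\},
\qquad e:=\sum_{\LL}x_{ji}^*
\]
be the set of the retailers' fastest purchases and their stationary value.

\begin{assumption}[Retail sales]
\label{as:retail}
There is $\epsilon_h\in(0,1)$ with $r_i\ge\epsilon_h$ for all $i\in\R$.
\end{assumption}

\begin{assumption}[Retail advantage at the shortest lead time]
\label{as:sorting}
There are $s_R>0$ and $c_\xi>0$ with
\[
e\ge s_R\sum_{i\in\R}(1-\beta_i)m_i^*,
\qquad
\sum_{\LL}x_{ji}^*(\sigma_i-\sbar_j)\ge c_\xi(1-\theta)\,e.
\]
\end{assumption}

\section{Monetary Non-neutrality}
\label{sec:results}

In our units, the GDP response, the deadweight loss and the excess value of
the goods in transit are
\begin{align}
f_t&:=\sum_{i\in\R}\gamma_i\log\frac{c_{i,t}}{\gamma_i},\notag\\
\Lambda_t&:=\sum_{i\in N}\Bigl[\sum_{j\in\mathcal S_i}
(x_{ji,t-k_{ji}}-x_{ji}^*)-(q_{i,t}-m_i^*)\Bigr]
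+\sum_{i\in\R}\Bigl[c_{i,t}-\gamma_i-\gamma_i\log\frac{c_{i,t}}{\gamma_i}\Bigr],
\label{eq:loss}\\
P_t&:=\sum_{j,i}\ \sum_{\tau=t-k_{ji}}^{t-1}(x_{ji,\tau}-x_{ji}^*).\notag
\end{align}
The dates $0,\dots,k$ form the first reporting interval. We denote by
$f_+(\pi)$ and $\Lambda_+(\pi)$ the averages of $f_t$ and $\Lambda_t$ over
these dates after the shock $\pi$.

\subsection{Asymmetric monetary non-neutrality}

The theorem involves three further constants. The first is the GDP margin
\begin{equation}
c_Y:=\frac1{k+1}\Bigl[\bigl(c_\xi-(1-\epsilon_h)C_\xi\bigr)s_R(1-\bbar)
-(1-\epsilon_h)\frac{4C_S}{1-\bbar}\sum_{t=0}^k\kappa^t\Bigr],
\qquad C_\xi:=\frac{2C_\zeta}{1-\bbar}.
\label{eq:margin}
\end{equation}
For the other two, run \eqref{eq:output} and \eqref{eq:dynamics} at the wage
$w=1$ from the balances $\mathbf m_0=\mathbf m^*+\mathbf v$. Let
$\mathcal Y_+(\mathbf v)$ be the resulting average of $f_0,\dots,f_k$, and let
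$\mathcal Y_P(\mathbf v):=P_{k+1}/(k+1)$. Both maps are $C^2$ near
$\mathbf 0$, as the first step of the proof shows. Let $K_+$ and $K_P$ be any
positive bounds on their Hessians, in the sense that
\[
|D^2\mathcal Y_+(\mathbf 0)[\mathbf v,\mathbf v']|\le
K_+\|\mathbf v\|_m\|\mathbf v'\|_m,
\qquad
|D^2\mathcal Y_P(\mathbf 0)[\mathbf v,\mathbf v']|\le
K_P\|\mathbf v\|_m\|\mathbf v'\|_m
\]
for all zero-sum vectors $\mathbf v$ and $\mathbf v'$.

\begin{theorem}[Asymmetric monetary non-neutrality]
\label{thm:main}
Let Assumptions~\ref{as:mixing}--\ref{as:sorting} hold, and let $c_Y>0$.

\textnormal{(a)} If $1-\theta\le c_Y/(K_+C_\zeta^2)$, there is $\pi_*>0$ such
that, for all $0<\pi\le\pi_*$,
\begin{equation}
f_+(\pi)>0>f_+(-\pi),\qquad |f_+(-\pi)|>|f_+(\pi)|.
\label{eq:first}
\end{equation}

\textnormal{(b)} If $1-\theta\le c_Y/(K_PC_\zeta^2)$, there is $\pi_*>0$ such
that, for all $0<\pi\le\pi_*$, \eqref{eq:first} holds and
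\begin{equation}
|f_+(-\pi)|-|f_+(\pi)|>\Lambda_+(\pi)+\Lambda_+(-\pi).
\label{eq:second}
\end{equation}
\end{theorem}

\noindent See Appendix~\ref{app:main} for the proof.

In words, GDP moves in the direction of a small shock, it moves further after
a contraction, and waste accounts for only part of the difference. This is
Theorem~3 of \citet{veetil2026a} under slightly weaker hypotheses. The
technology need not be CES, and part~(b) does not need the slack condition of
part~(a).

\subsection{Large monetary shocks}

The constants $K_+$, $K_P$ and $\pi_*$ depend on the economy, and the theorem
does not say how large they are. The ceiling on GDP used in its proof yields a
statement that is free of all three.

\begin{proposition}[Asymmetry under large shocks]
\label{prop:large}
Let Assumptions~\ref{as:mixing}--\ref{as:sorting} hold, let $c_Y>0$, and let
$1-\theta\le c_Y(1-\bbar)^2/(8C_S^2)$. Then for every $0<\pi\le\frac12$ the
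paths after the shocks $\pi$ and $-\pi$ are well defined through date $k$, and
\[
f_+(-\pi)\le-\tfrac23\,c_Y(1-\theta)\,\pi,
\qquad
f_+(\pi)\le|f_+(-\pi)|-\tfrac89\,c_Y(1-\theta)\,\pi^2.
\]
\end{proposition}

\noindent See Appendix~\ref{app:large} for the proof.

A contraction in this range always lowers GDP. The matching expansion raises
GDP by less, if it raises it at all. The proposition is one-sided, for it puts
no floor under $f_+(\pi)$. Its proof does not use the differentiability of
$\Phi_i$, so it also covers intermediate inputs that are perfect complements.

\section{Conclusion}
\label{sec:conclusion}

Over the first reporting interval, the asymmetry of the money--output relation
can be derived from three features of the economy. Real quantities are
unchanged when all nominal ones are rescaled, markets divide output in
proportion to bids, and no bundle is profitable at stationary prices. The form
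of the technology matters only through the two curvature bounds in the
hypotheses. We have said nothing about later dates, at which disturbed outputs
feed back into production. For the reversal of the early response and the
cumulative losses of the transition, the reader should turn to
\citet{veetil2026a}.

\appendix
\section{Mathematical Appendix}
\label{app:proofs}

\subsection{Proof of asymmetric monetary non-neutrality}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the path.}
Since $k\ge1$, output at a date depends only on earlier orders. So
\eqref{eq:output} and \eqref{eq:dynamics} are an explicit recursion. Through
date $k$ it defines positive orders and outputs, and every variable is a $C^2$
function of $\mathbf m_0$, as long as the budgets $m_{i,t}-wl_i^*$ are
positive. They are positive near the stationary equilibrium.

Dividing the wage, balances and prices by $1+\pi$ changes no real quantity. We
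may therefore take
\[
w=1,\qquad \mathbf m_0=\mathbf m^*+u\mathbf h,\qquad u:=\frac{\pi}{1+\pi},
\]
so that $f_+(\pi)=F(u):=\mathcal Y_+(u\mathbf h)$. The law of balances is now
affine, with linear part $\mathbf A$ and fixed point $\mathbf m^*$, so
$\mathbf m_t=\mathbf m^*+u\mathbf A^t\mathbf h$. By \eqref{eq:stationary} and
\eqref{eq:sigma}, firm $i$ bids $x_{ji}^*(1+u\sigma_{i,t})$ for good $j$, and
all the bids for that good, the household's included, total
$m_j^*(1+u\sbar_{j,t})$. Also $q_{j,t}=m_j^*$ for $t<k$, and in particular for
$t=0$. Hence
\begin{equation}
x_{ji,0}-x_{ji}^*=x_{ji}^*\,\frac{(\sigma_i-\sbar_j)\,u}{1+u\sbar_j},
\qquad
c_{i,t}=\gamma_i\cdot\frac{q_{i,t}}{m_i^*}\cdot\frac1{1+u\sbar_{i,t}}.
\label{eq:path}
\end{equation}

\emph{Step 2: two functions that touch $F$ from above.}
Apply $\log z\le z-1$ to each of the two factors of $c_{i,t}/\gamma_i$ in
\eqref{eq:path}. This gives
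\[
(k+1)F(u)\le\sum_{i\in\R}r_i(q_{i,k}-m_i^*)
-\sum_{t=0}^k\sum_{i\in\R}\gamma_i\frac{\sbar_{i,t}\,u}{1+u\sbar_{i,t}}.
\]
The only post-shock orders used at date $k$ are those placed at date $0$ with
lead time $k$. So the no-profit inequality \eqref{eq:noprofit} and
\eqref{eq:path} give the ceiling
\begin{equation}
F(u)\le U(u):=\frac1{k+1}\Biggl[\sum_{\LL}r_ix_{ji}^*
\frac{(\sigma_i-\sbar_j)\,u}{1+u\sbar_j}
-\sum_{t=0}^k\sum_{i\in\R}\gamma_i\frac{\sbar_{i,t}\,u}{1+u\sbar_{i,t}}\Biggr].
\label{eq:ceiling}
\end{equation}
The same two inequalities make every bracket in \eqref{eq:loss} nonnegative.
Thus $\Lambda_+\ge0$, and $F(u)\le G(u):=f_+(\pi)+\Lambda_+(\pi)$. Market
clearing, $q_{j,t}=c_{j,t}+\sum_ix_{ji,t}$, and its stationary counterpart
give
\[
f_t+\Lambda_t=\sum_{j,i}(x_{ji,t-k_{ji}}-x_{ji,t})=P_t-P_{t+1}.
\]
As $P_0=0$, averaging over $t\le k$ yields $G(u)=-\mathcal Y_P(u\mathbf h)$.

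The functions $F$, $G$ and $U$ all vanish at $u=0$. So $U-F$ and $G-F$ have a
minimum there, and
\[
F'(0)=G'(0)=U'(0)=:S.
\]

\emph{Step 3: the common slope.}
By \eqref{eq:ceiling},
\begin{equation}
(k+1)S=\sum_{\LL}r_ix_{ji}^*(\sigma_i-\sbar_j)
-\sum_{t=0}^k\sum_{i\in\R}\gamma_i\sbar_{i,t}.
\label{eq:slope}
\end{equation}
The weights that define $\sbar_{j,t}$ in \eqref{eq:sigma} are nonnegative and
sum to $1-r_j$. Hence the definition of $C_\zeta$, the bound \eqref{eq:decay}
and Assumption~\ref{as:retail} give
\[
|\sigma_i-\sbar_j|\le C_\xi(1-\theta),
\qquad
|\sbar_{i,t}|\le(1-\epsilon_h)\frac{C_S\kappa^t(1-\theta)}{1-\bbar}
\quad\text{for }i\in\R,\ t\le k.
\]
Write $r_i=1-(1-r_i)$, where $0\le1-r_i\le1-\epsilon_h$ on $\R$. By
Assumption~\ref{as:sorting}, the first sum in \eqref{eq:slope} is then at
least $\bigl(c_\xi-(1-\epsilon_h)C_\xi\bigr)(1-\theta)\,e$. The coefficient of
$e$ is positive because $c_Y>0$. And $e\ge s_R(1-\bbar)$, because
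$\sum_{i\in\R}m_i^*\ge\sum_i\gamma_i=1$. Comparing with \eqref{eq:margin},
\begin{equation}
S\ge c_Y(1-\theta)>0.
\label{eq:positive}
\end{equation}

\emph{Step 4: the two signs of the shock.}
The shocks $\pm\pi$ correspond to
$u_\pm:=\pm\pi/(1\pm\pi)=\pm\pi-\pi^2+O(\pi^3)$. So
$F(u_\pm)=\pm S\pi+O(\pi^2)$, and for small $\pi>0$ we have
$f_+(\pi)>0>f_+(-\pi)$. Consequently
\begin{equation}
\begin{aligned}
|f_+(-\pi)|-|f_+(\pi)|&=-[F(u_+)+F(u_-)]\\
&=\Lambda_+(\pi)+\Lambda_+(-\pi)-[G(u_+)+G(u_-)].
\end{aligned}
\label{eq:gap}
\end{equation}
Let $(H,K)$ be $(F,K_+)$ in part~(a) and $(G,K_P)$ in part~(b). The slack
condition and \eqref{eq:positive} give
$H''(0)\le K\|\mathbf h\|_m^2=KC_\zeta^2(1-\theta)^2\le c_Y(1-\theta)\le S$.
By Taylor's theorem,
\[
H(u_+)+H(u_-)=\bigl(H''(0)-2S\bigr)\pi^2+o(\pi^2)\le-S\pi^2+o(\pi^2),
\]
which is negative for small $\pi>0$. Part~(a) follows from the first line of
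\eqref{eq:gap}. In part~(b) the second line gives \eqref{eq:second}, and the
rest of \eqref{eq:first} follows because $\Lambda_+\ge0$.
\end{proof}

\subsection{Proof of the asymmetry under large shocks}
\label{app:large}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Put $s:=C_S(1-\theta)/(1-\bbar)$. By \eqref{eq:decay}, $s$ bounds every
$|\sigma_{i,t}|$ and every $|\sbar_{j,t}|$ with $t\le k$. The ceiling
\eqref{eq:ceiling} is a finite sum $U(u)=\sum_\alpha d_\alpha u/(1+b_\alpha u)$
with $|b_\alpha|\le s$ and $\sum_\alpha d_\alpha=U'(0)=S$. Since
$\sum_{\LL}r_ix_{ji}^*\le\sum_{i\in\R}r_im_i^*=1$ and $k\ge1$,
\[
\sum_\alpha|d_\alpha|\le\frac{2s+(k+1)s}{k+1}\le2s.
\]
The hypothesis and \eqref{eq:positive} give
$8s^2\le c_Y(1-\theta)\le S\le2s$, so $s\le\frac14$. For $|u|\le1$ every
budget through date $k$ is therefore positive, so the path exists and
\eqref{eq:ceiling} holds. Moreover
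$|u/(1+b_\alpha u)-u|\le\frac43su^2$, and hence
\[
F(u)\le Su+\tfrac83s^2u^2\le S\bigl(u+\tfrac13u^2\bigr),\qquad|u|\le1.
\]
Let $0<\pi\le\frac12$. Then $0<u_+<1$ and $-1\le u_-\le-\pi$, so
$F(u_-)\le\frac23Su_-\le-\frac23S\pi$. With $D:=2\pi^2/(1-\pi^2)$ we have
$u_++u_-=-D$ and $u_+^2+u_-^2=D(1+\pi^2)/(1-\pi^2)\le\frac53D$. Thus
$F(u_+)+F(u_-)\le-\frac49SD\le-\frac89S\pi^2$. Both claims now follow from
\eqref{eq:positive}.
\end{proof}

\section{Notation and Dependency Map}
\label{app:map}

This appendix is not needed for the proofs. In it, a number preceded by V
refers to \citet{veetil2026a}.

\subsection{Notation and hypotheses}

Our $k$, $\mathbf h$ and $u$ are the $\underline k$, $h_\theta$ and
$\tilde\pi$ of that paper. Our choice of units does not affect $f_t$,
$\Lambda_t$, $P_t/w^*$ or any constant in the theorem. The two sums in
\eqref{eq:loss} are its $E_t/w^*$ and $H_t/w^*$.

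The hypotheses of Theorem~V3 imply ours. Assumption~V2, on labor and wages, is
built into \eqref{eq:output} and \eqref{eq:dynamics}. Assumption~V3 gives
Assumption~\ref{as:mixing} with $\lambda=\lambda_2(\mathbf A)$, and
Assumption~V5 gives Assumption~\ref{as:retail}. In the original notation,
\[
e=e_{\R}^{(\underline k)},\qquad
\sum_{\LL}x_{ji}^*(\sigma_i-\sbar_j)
=e_{\R}^{(\underline k)}\,\xi_{\R}^{(\underline k)}.
\]
So the first inequality of Assumption~\ref{as:sorting} is the hypothesis
$\underline k\in\mathcal W$, and the second is Assumption~V7 at that lead
time. The cap on the slack in Assumption~V1 is not needed.

The margin \eqref{eq:margin} is the one defined in Lemma~VB.17. There $C_S$ and
$\kappa$ are the constants chosen in the proof of Proposition~V2, where $C_S$
is a maximum with $C_\lambda C_\zeta$ among its arguments and
$\lambda_2(\mathbf A)<\kappa<1$. They are therefore admissible in
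Section~\ref{sec:model}.\footnote{Any other pair for which Proposition~V2 is
true would also do. The balance coordinates bounded there equal
$\pi(\mathbf A^t\mathbf h)_i/m_i^*$, so such a pair satisfies
\eqref{eq:decay}.}

\subsection{Dependency map}

Table~\ref{tab:map} lists the results on which the original proof rests,
directly or through other results, and what does their work in
Appendix~\ref{app:main}.

\begin{table}[ht]
\centering\small
\caption{The two proofs compared.}
\label{tab:map}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}p{0.54\textwidth}p{0.40\textwidth}@{}}
\toprule
Original proof & Present proof\\
\midrule
Geometric convergence of outputs and orders, by a delayed contraction
(Proposition~V2)
& Not needed\\
Analytic transition map, by the Banach and implicit-function theorems
(Lemma~VB.1)
& Not needed, as the recursion is explicit\\
Expansion of the CES nests, and impact reallocation
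(Lemma~VB.2, Proposition~V3)
& Tangency of $F$ and $U$\\
Nonlinear bound on the consumption--output wedge (Lemma~VB.16)
& The weights in \eqref{eq:sigma} sum to $1-r_j$\\
Resource accounting, with the loss split and signed by power means, and the
exact gap formula (Lemmas~VB.20, VB.21)
& One telescoping sum, and tangency of $F$ and $G$\\
Normalized shock, slope estimate and Taylor step
(Lemmas~VB.19, VB.17, VB.15)
& Retained, and proved in Steps~1, 3 and~4\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
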